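\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PPA}{\mathsf{PPA}}
\newcommand{\FISC}{\textsc{Fair-IS-Cycle}}
\newcommand{\HTucker}{\textsc{High-D-Tucker}}
\newcommand{\OTucker}{\textsc{Octahedral-Tucker}}
\newcommand{\Neck}{\textsc{Odd-Necklace}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf A Short Proof that Finding Fair Independent Sets\\ in Cycles is PPA-Complete}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
However the vertices of a cycle are partitioned into sets $V_1,\ldots,V_m$, some independent set contains at least $\frac12 |V_i|-1$ vertices of every $V_i$ (Aharoni et al., 2017). Haviv showed that finding such a set is $\PPA$-complete, by building on the hardness of Consensus Halving. We give a short and entirely discrete proof of this theorem that does not assume the hardness of any fair division problem. It uses only the known complexity of Tucker's lemma. The hardness part rests on one gadget, in which $21$ beads of a necklace simulate a logical gate.
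\end{abstract}

\section{Introduction}

The `cycle plus triangles' problem of Du, Hsu, and Hwang~\cite{DHH93} asks whether a cycle whose vertices are split into triples must have an independent set that meets every triple. Fleischner and Stiebitz~\cite{FS92} answered it affirmatively. Aharoni, Alon, Berger, Chudnovsky, Kotlar, Loebl, and Ziv~\cite{AABCKLZ17} later treated arbitrary partitions $V_1,\ldots,V_m$, and showed that some independent set has at least $\frac12|V_i|-1$ vertices in each part. They derived this from the chromatic number of Schrijver graphs. Alishahi and Meunier~\cite{AM17} obtained a stronger statement from the Octahedral Tucker lemma. Neither argument yields an efficient algorithm.

Search problems of this kind often belong to Papadimitriou's class $\PPA$~\cite{Papa94}. It consists of the total search problems that reduce to finding a second leaf in a succinctly described graph of maximum degree two. Aisenberg, Bonet, and Buss~\cite{ABB20} proved that the search problem of Tucker's lemma is complete for this class. Starting from their result, Filos-Ratsikas and Goldberg~\cite{FG18,FG19} established the completeness of Consensus Halving and of Necklace Splitting. The reduction to Consensus Halving was simplified by Filos-Ratsikas, Hollender, Sotiraki, and Zampetakis~\cite{FHSZ23}, and extended to constant precision by Deligkas, Fearnley, Hollender, and Melissourgos~\cite{DFHM22}.

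Haviv~\cite{Haviv22} added fair independent sets in cycles to the list of $\PPA$-complete problems. His hardness proof takes as given that Consensus Halving is hard even with one surplus cut. It discretizes the measures, passes to a problem about pairs of independent sets in a path, and then moves to the cycle. Read from its source, the argument thus leads from a discrete problem to a continuous one and back, with approximation errors to control in both directions. For membership in $\PPA$, he reduces to the Octahedral Tucker problem, either through Schrijver graphs or through a problem about pairs of independent sets.

\subsection{Our Contribution}

We give a shorter proof of Haviv's theorem, for the problem exactly as he defined it.

\begin{definition}[Fair Independent Set in Cycle Problem]
An instance of $\FISC$ is a cycle together with a partition $V_1,\ldots,V_m$ of its vertices. A solution is an independent set $S$ such that $|S\cap V_i|\ge \frac12|V_i|-1$ for every $i\in[m]$.
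\end{definition}

\begin{theorem}[\cite{Haviv22}]\label{thm:main}
$\FISC$ is $\PPA$-complete.
\end{theorem}

The proof quotes two facts, both about Tucker's lemma: its version on the grid $[8]^N$ is $\PPA$-hard, and its octahedral version lies in $\PPA$. The earlier proof uses the second fact as well. The first fact, or a variant of it, is where the reductions of~\cite{FG19,FHSZ23,DFHM22} to Consensus Halving begin. Section~\ref{sec:hard} therefore replaces both the hardness proof of~\cite{Haviv22} and the reduction to Consensus Halving on which it depends. It involves no measures, no precision parameter, and no second independent set.

A reader who grants the hardness of Consensus Halving, as~\cite{Haviv22} does, may replace our main reduction by the single paragraph of Remark~\ref{rem:CH}. The further results of~\cite{Haviv22}, on Schrijver graphs and on splitting a cycle into two independent sets, are not treated here.

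\subsection{Overview of Proofs}

We prove the three reductions
\[ \HTucker \;\longrightarrow\; \Neck \;\longrightarrow\; \FISC \;\longrightarrow\; \OTucker .\]
In $\Neck$, a string of colored beads must be given signs so that every color sums to $-1$ and the sign changes at most once per color.

The first reduction writes many copies of a circuit for the Tucker labeling on a necklace. Each gate has its own color and uses up one sign change. Another $N$ colors force the outputs of the copies to cancel, and they leave $N$ sign changes to spare. These spoil at most $N$ copies. The remaining copies evaluate the labeling at neighboring grid points, so cancellation gives two opposite labels.

This plan is not new. The copies, the feedback colors, and the count of stray cuts go back to~\cite{FG18,FG19}. The reference sign and our use of the boundary condition follow~\cite{FHSZ23}. Unary inputs interleaved among the copies, and Boolean gates whose output lies between two blocks of mass, are adapted from~\cite{DFHM22}. Our contribution is to carry out the plan directly on beads, with one self-dual gate. Every constraint is then an exact equation in integers, and the verification consists of four short counting steps.

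The second reduction puts a spacer vertex between consecutive beads, as in~\cite{Haviv22}. We analyze it by counting the edges that the independent set misses. The spacers cost one additional sign change, which we remove by the duplication trick of~\cite{FFGZ18}. The third reduction is the labeling of Alishahi and Meunier~\cite{AM17}, also used in~\cite{Haviv22}. It becomes simpler once all parts are made odd, a step taken from the argument of~\cite{AABCKLZ17}.

\section{Hardness of Fair Independent Sets in Cycles}\label{sec:hard}

\subsection{High-Dimensional Tucker}

A point $x\in[8]^N$ is on the \emph{boundary} if $x_i\in\{1,8\}$ for some $i$. Its \emph{antipode} is $\overline{x}=(9-x_1,\ldots,9-x_N)$.

\begin{definition}[High-Dimensional Tucker Problem]
An instance of $\HTucker$ is a Boolean circuit computing a map $\lambda:[8]^N\to\{\pm1,\ldots,\pm N\}$ with $\lambda(\overline{x})=-\lambda(x)$ for all boundary points $x$. A solution is a pair $x,y\in[8]^N$ with $\|x-y\|_\infty\le1$ and $\lambda(x)=-\lambda(y)$.
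\end{definition}

The next result is obtained from the two-dimensional case~\cite{ABB20} by folding the grid. It was proved in~\cite{FG19} for width $7$, and appears in the present form in~\cite[Section~2.2]{FHSZ23}.

\begin{theorem}[\cite{FG19,FHSZ23}]\label{thm:tucker}
$\HTucker$ is $\PPA$-hard.
\end{theorem}

\subsection{The Main Reduction}

Suppose that every bead in a string carries a sign $\pm1$. A \emph{change} is a pair of consecutive beads with opposite signs. A substring \emph{contains} the change if it contains both beads.

\begin{definition}[Odd Necklace Problem]
An instance of $\Neck$ is a string of beads in $m$ colors, in which every color occurs an odd number of times. A solution assigns signs to the beads so that there are at most $m$ changes and the signs of each color sum to $-1$.
\end{definition}

\begin{theorem}\label{thm:reduction}
$\HTucker$ reduces to $\Neck$ in polynomial time.
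\end{theorem}

\begin{proof}
Fix an instance $\lambda$. For $j\in[N]$ and a label $\ell$, let $e_j(\ell)$ be $1$ if $\ell=j$, be $-1$ if $\ell=-j$, and be $0$ otherwise.

\medskip\noindent\textbf{The circuit.}
A matrix $z\in\{\pm1\}^{N\times(8N-1)}$ encodes the point $x(z)\in[8]^N$ given by $x(z)_i=1+\lfloor c_i/N\rfloor$, where $c_i$ counts the entries $+1$ in row $i$. Negating $z$ turns $c_i$ into $8N-1-c_i$. The following properties are immediate.
\begin{enumerate}
\item[(a)] $x(-z)=\overline{x(z)}$.
\item[(b)] If some row of $z$ is constant, then $x(z)$ is on the boundary.
\item[(c)] If $z$ and $z'$ differ in at most $N$ entries, then $\|x(z)-x(z')\|_\infty\le1$.
\end{enumerate}
Regard $+1$ as true and $-1$ as false. Build a polynomial-size circuit of two-input NOR gates with input $z$ and outputs $u_j,v_j$ for $j\in[N]$, where $u_j$ says that $\lambda(x(z))=j$ and $v_j$ says that $\lambda(x(z))\neq-j$. Then $u_j+v_j=2e_j(\lambda(x(z)))$.

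Now add an input $\rho\in\{\pm1\}$, and replace every gate $\mathrm{NOR}(a,b)$ by the three-input gate $-\sgn(a+b+\rho)$. Call the result $C$. For $\rho=+1$ the new gates agree with the old ones, and negating all inputs of $C$ negates the value of every gate. Hence, on every input $(\rho,z)$,
\begin{equation}\label{eq:out}
u_j+v_j=2\rho\cdot e_j\big(\lambda(x(\rho z))\big).
\end{equation}
By adding idle gates, we may assume that every input of $C$ is read by some gate.

\medskip\noindent\textbf{The necklace.}
Take $T=(N+1)^2$ disjoint copies of $C$. A \emph{wire} is an input or a gate of one of the copies. Every gate $g$ of every copy gets its own color, also called $g$, and there are $N$ further colors $f_1,\ldots,f_N$.

The \emph{cell} $\langle w\rangle$ of a wire $w$ is a string made of the following beads, in any order: three beads of color $g$ for each time that a gate $g$ reads $w$, and one bead of color $f_j$ for each of the outputs $u_j,v_j$ that $w$ carries. The \emph{round} of an input of $C$ is the concatenation of the cells of its $T$ copies. The necklace is the concatenation of:
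\begin{itemize}
\item \emph{blocks} $B_0,B_1,\ldots,B_N$, where $B_0$ is the round of $\rho$, and $B_i$ for $i\in[N]$ is the concatenation of the rounds of the entries in row $i$ of $z$;
\item for each gate $g$, the \emph{segment}
\[ g\,g\,g\,g\,g\,g\ \langle g\rangle\ g\,g\,g\,g\,g\,g, \]
whose two runs of six beads we call its \emph{flanks};
\item one extra bead of each color $f_j$.
\end{itemize}
A gate color has $12+9=21$ beads and $f_j$ has $2T+1$ beads. So this is an instance of $\Neck$, and it can be built in polynomial time. Consider any solution to it.

\medskip\noindent\textbf{Step 1: At most $N$ copies are spoiled.}
Every segment contains a change. Otherwise its twelve flank beads would sum to $\pm12$, and the other nine beads of that color could not bring the total to $-1$. Fix one change in each segment, and call all other changes \emph{spare}. The number of colors exceeds the number of segments by $N$, so at most $N$ changes are spare.

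Call a copy \emph{good} if none of its input cells and none of its segments contains a spare change. These substrings are pairwise disjoint over all copies, so all but at most $N$ copies are good.

\medskip\noindent\textbf{Step 2: Good copies compute correctly.}
Let $t$ be a good copy. Any change within a block is spare, so each input cell of $t$ has a single sign. These signs form an input $(\rho^t,z^t)$ of $C$. We claim that for every wire $w$ of $t$, all beads of $\langle w\rangle$ carry the value that $w$ takes on this input.

Proceed by induction along the circuit, and let $g$ be a gate whose arguments take the values $a,b,c$. The nine beads of color $g$ outside the flanks sum to $3(a+b+c)$, so the flanks sum to $-1-3(a+b+c)$. This number is nonzero, and its sign is $\sigma=-\sgn(a+b+c)$, the value of $g$. Thus more than six of the twelve flank beads have sign $\sigma$, and each flank contains such a bead. The segment contains only one change, so everything between these two beads has sign $\sigma$. This includes $\langle g\rangle$, proving the claim.

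\medskip\noindent\textbf{Step 3: Good copies evaluate $\lambda$ at neighboring points.}
We first find a single sign $\rho$ such that, for every good copy $t$ and every $j$,
\begin{equation}\label{eq:feedback}
\text{the two beads of color $f_j$ in copy $t$ sum to } 2\rho\cdot e_j(\lambda(y^t)), \quad\text{where } y^t=x(\rho z^t).
\end{equation}
If $B_0$ contains no change, then all the $\rho^t$ are equal. By Step~2 and~\eqref{eq:out}, their common value works. If $B_0$ contains a change, then at most $N-1$ spare changes remain for $B_1,\ldots,B_N$, so one of these blocks contains none. Then every $z^t$ has a constant row. By (a), (b), and the boundary condition, $\lambda(x(-z^t))=-\lambda(x(z^t))$. So at $z^t$ the right side of~\eqref{eq:out} is the same for both values of $\rho$, and we may take $\rho=+1$.

Next, if $z^t$ and $z^{t'}$ differ in some entry, then the round of that entry contains a spare change. They therefore differ in at most $N$ entries, and (c) gives $\|y^t-y^{t'}\|_\infty\le1$ for all good $t,t'$.

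\medskip\noindent\textbf{Step 4: Two of the labels are opposite.}
There are at least $T-N>N(N+1)$ good copies. Hence, for some $j$, at least $N+2$ of them satisfy $|\lambda(y^t)|=j$. Suppose that all the labels of absolute value $j$ are equal. By~\eqref{eq:feedback}, the beads of color $f_j$ in good copies then have a sum of absolute value at least $2N+4$. There are at most $2N+1$ other beads of that color, so the total cannot be $-1$, a contradiction.

Thus $\lambda(y^t)=-\lambda(y^{t'})$ for two good copies $t,t'$. By Step~3 this pair solves the $\HTucker$ instance, and it can be read off the signs in polynomial time.
\end{proof}

\subsection{From Necklaces to Cycles}

\begin{theorem}\label{thm:cycle}
$\Neck$ reduces to $\FISC$ in polynomial time.
\end{theorem}

\begin{proof}
Given a necklace with $n$ beads and $m$ colors, write it down twice, using $m$ fresh colors the second time. Let $b_1,\ldots,b_{2n}$ be the resulting beads. Insert \emph{spacers} $w_1,\ldots,w_{2n-1}$ to form the cycle
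\[ b_1,\,w_1,\,b_2,\,w_2,\,\ldots,\,w_{2n-1},\,b_{2n}, \]
in which $b_{2n}$ is adjacent to $b_1$. Partition its vertices into the $2m$ color classes and the set of spacers. All $2m+1$ parts have odd size.

A solution $S$ contains at least $(|V|-1)/2$ vertices of each part $V$, and after discarding vertices we may assume equality. Give a bead the sign $+1$ if it lies in $S$, and $-1$ otherwise. Then every color sums to $-1$.

Since $S$ is independent, it meets exactly $2|S|=(4n-1)-(2m+1)$ of the $4n-1$ edges, and so it misses $2m+1$ edges. If $b_j$ and $b_{j+1}$ form a change, then exactly one of them is in $S$. In that case $w_j\notin S$, and $S$ misses the edge from $w_j$ to the other one. Different changes give different edges, so there are at most $2m+1$ changes. One of the two copies of the necklace therefore contains at most $m$ changes, and its signs form a solution.
\end{proof}

\begin{remark}\label{rem:CH}
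\normalfont
The following shortcut is not used in our proof. By~\cite[Theorem~1.1]{DFHM22}, the following task is $\PPA$-hard for every constant $0<\eps<1/5$. Given probability measures $\mu_1,\ldots,\mu_m$ on $[0,1]$ with piecewise constant densities, split $[0,1]$ by at most $m$ cuts into $I^+$ and $I^-$ so that $|\mu_i(I^+)-\mu_i(I^-)|\le\eps$ for all $i$.

To reduce it to $\Neck$, let $K$ be the least odd integer with $K\ge(m+2)/\eps$. For $q=0,\ldots,K-1$, place a bead of color $i$ at the first point $p$ with $\mu_i([0,p])=q/K$. Order the beads by their positions $0=p_1\le\cdots\le p_n$, and put $p_{n+1}=1$. Given a solution, assign $[p_j,p_{j+1}]$ to $I^+$ or $I^-$ according to the sign of bead $j$. This uses at most $m$ cuts. If $c$ of the first $j-1$ beads have color $i$, then $(c-1)/K\le\mu_i([0,p_j])\le c/K$. Hence, for each of the at most $m+1$ maximal runs of equal signs, the $\mu_i$-measure of its interval is within $1/K$ of its number of beads of color $i$ divided by $K$. Since color $i$ sums to $-1$, we get $|\mu_i(I^+)-\mu_i(I^-)|\le(m+2)/K\le\eps$.
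\end{remark}

\section{Membership in $\PPA$}

For $x,y\in\{+,-,0\}^n$, write $x\preceq y$ if $y$ agrees with $x$ on all nonzero entries of $x$. Let $\alt(x)$ be the number of maximal runs of equal signs in the sequence of nonzero entries of $x$.

\begin{definition}[Octahedral Tucker Problem]
An instance of $\OTucker$ is a Boolean circuit computing a map $\lambda:\{+,-,0\}^n\setminus\{0\}\to\{\pm1,\ldots,\pm(n-1)\}$ with $\lambda(-x)=-\lambda(x)$ for all $x$. A solution is a pair $x\preceq y$ with $\lambda(x)=-\lambda(y)$.
\end{definition}

\begin{proposition}[{\cite{Papa94}; see also~\cite[Appendix~A]{DFK17}}]\label{prop:oct}
$\OTucker$ belongs to $\PPA$.
\end{proposition}

\subsection{From $\FISC$ to $\OTucker$}

\begin{theorem}\label{thm:member}
$\FISC$ reduces to $\OTucker$ in polynomial time.
\end{theorem}

\begin{proof}
Delete one vertex from each part of even size, and number the remaining vertices $1,\ldots,n$ in cyclic order. The parts now have sizes $|V_i|=2r_i+1$, and $n=2k+m$ for $k=\sum_i r_i$. It suffices to choose $r_i$ vertices from each $V_i$ with no two chosen vertices consecutive modulo $n$, since such a set solves the original instance. If $k=0$ the empty set will do, so assume that $k\ge1$.

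Call a nonzero $x\in\{+,-,0\}^n$ \emph{heavy} if some sign $\sigma$ occurs more than $r_i$ times on some $V_i$. In that case take the least such $i$, which determines $\sigma$, and set $\lambda(x)=\sigma\cdot(2k-1+i)$. Otherwise $x$ is \emph{light}, and we set $\lambda(x)=\sigma\cdot\alt(x)$, where $\sigma$ is the first nonzero entry of $x$. A light vector has at most $2k$ nonzero entries, so always $1\le|\lambda(x)|\le n-1$. Clearly $\lambda(-x)=-\lambda(x)$, and a circuit for $\lambda$ can be built in polynomial time.

Let $x\preceq y$ satisfy $\lambda(x)=-\lambda(y)$. If $x$ were heavy, then $y$ would be heavy with the same index $i$, and hence with the same sign. So $x$ is light. If $y$ were light too, its first nonzero entry would be opposite to that of $x$ and would precede it, giving $\alt(y)>\alt(x)$. So $y$ is heavy, and $\alt(x)=|\lambda(y)|\ge2k$.

It follows that $x$ has exactly $r_i$ entries of each sign on each $V_i$, and that its $2k$ nonzero entries alternate in sign. As $2k$ is even, they also alternate around the cycle. The positions of the plus signs form the required set.
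\end{proof}

\subsection{Putting It All Together}

Theorems~\ref{thm:tucker}, \ref{thm:reduction}, and~\ref{thm:cycle} show that $\FISC$ is $\PPA$-hard. Theorem~\ref{thm:member} and Proposition~\ref{prop:oct} place it in $\PPA$. This proves Theorem~\ref{thm:main}.

\end{document}
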